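\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\GOE}{\mathrm{GOE}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Counting the Real Eigenvalues of a Random Symmetric\\ Tensor by Lagrange Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

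\begin{abstract}
This article gives a short proof of Breiding's closed formula for the expected number of real eigenvalues of a Gaussian symmetric tensor, and of his formula for the expected modulus of the characteristic polynomial of a GOE matrix. We take the expectation of Lagrange's interpolation formula, with the eigenvalues of the matrix as nodes. This gives a linear system, and Cramer's rule produces the minors that appear in both formulas. No Pfaffians, skew-orthogonal polynomials or integration over alternate variables are needed, and even and odd dimensions are treated together.
\end{abstract}

\section{Introduction}
Edelman, Kostlan and Shub \cite{EKS} found the average number of real eigenvalues of a Gaussian matrix. Draisma and Horobe\c{t} \cite{DH} wrote the corresponding average for symmetric tensors as a matrix integral and asked for its value in closed form. Breiding \cite{Breiding} supplied the answer, by a long computation. We show here that his formula is the solution of a linear system that can be written down in a few lines.

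Let $S^p(\R^n)$ be the space of real symmetric tensors $T=(t_{i_1,\ldots,i_p})$ of order $p$ with indices in $\{1,\ldots,n\}$. Write $\Vert T\Vert_F^2$ for the sum of the squares of all $n^p$ entries. A \emph{real eigenpair} of $T$ is a solution $(x,\lambda)\in\R^n\times\R$ of
\[
\sum_{i_2,\ldots,i_p}t_{j,i_2,\ldots,i_p}\,x_{i_2}\cdots x_{i_p}=\lambda x_j\quad(1\le j\le n),\qquad x^Tx=1.
\]
The vectors $x$ that occur are the critical points of $Tx^p:=\sum t_{i_1,\ldots,i_p}x_{i_1}\cdots x_{i_p}$ on the unit sphere.

\begin{dfn}
A random $T\in S^p(\R^n)$ is \emph{Gaussian symmetric} if its density is proportional to $e^{-\Vert T\Vert_F^2/2}$. We write $E(n,p)$ for its expected \emph{number of real eigenvalues}. This counts real eigenpairs, with $(x,\lambda)$ and $(-x,(-1)^p\lambda)$ identified.
\end{dfn}

Throughout, $n=2m+\varepsilon\geq 2$ with $\varepsilon\in\{0,1\}$, and $\gamma_n:=\prod_{k=1}^n\Gamma(\tfrac k2)$. Consider the $m\times m$ matrix
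\begin{equation}\label{M}
\cM:=\big[\Gamma(i+j+\tfrac12)\big],\qquad\text{with rows } 0\le i<m \text{ and columns } \varepsilon\le j<m+\varepsilon.
\end{equation}
Deleting the row labelled $i$ and the column labelled $j$ leaves a matrix $\cM^{i,j}$; the empty matrix has determinant $1$. \emph{Unless other limits are shown, $i$ and $j$ run over the ranges in \eqref{M}.} Gauss' hypergeometric function is denoted by $F$; see \eqref{F}.

\begin{thm}[Breiding's formula for $E(n,p)$]\label{main}
Let $p\ge3$. Put $z:=\frac{3p-2}{4(p-1)}$, $y:=\frac{-p^2}{(3p-2)(p-2)}$ and
\[
g_{i,j}(p):=\begin{cases}
\displaystyle\frac{\sqrt\pi\,(2i+1)!}{(-4)^{i}\,i!}\,\frac{(p-2)^i\,p}{(p-1)^i(3p-2)}\,F\big(-i,\tfrac12,\tfrac32,y\big)-\frac{\Gamma(i+\frac12)}{2(-z)^{i+1}},&\text{if } j=0,\\[0.4cm]
\displaystyle\frac{1+2i-2j}{1-2i-2j}\;\frac{\Gamma(i+j+\frac12)}{(-z)^{i+j}}\,F\big(-2i,1-2j,\tfrac32-i-j,z\big),&\text{if } j>0.
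\end{cases}
\]
Then
\[
E(n,p)=\varepsilon+\frac{(-\sqrt\pi)^{\varepsilon}\,(p-1)^{\frac n2-1}\sqrt{3p-2}}{\gamma_n}\,\sum_{i,j}\det(\cM^{i,j})\,g_{i,j}(p).
\]
\end{thm}

In the notation of \cite{Breiding}, the matrix $\cM^{i,j}$ is $\Gamma_1^{i+1,j}$ for odd $n$ and $\Gamma_2^{i,j}$ for even $n$. The theorem therefore reads
\begin{align*}
E(2m+1,p)&=1-\frac{\sqrt\pi\,(p-1)^{m-1}\sqrt{(p-1)(3p-2)}}{\gamma_{2m+1}}\sum_{1\le i,j\le m}\det(\Gamma_1^{i,j})\,g_{i-1,j}(p),\\
E(2m,p)&=\frac{(p-1)^{m-1}\sqrt{3p-2}}{\gamma_{2m}}\sum_{0\le i,j\le m-1}\det(\Gamma_2^{i,j})\,g_{i,j}(p).
\end{align*}

\begin{rem}
This is \cite[Theorem 1.4]{Breiding} with two misprints corrected. The arXiv text has $1-2i+2j$ in place of $1+2i-2j$, and it adds the second term of $E(2m+1,p)$ instead of subtracting it. Taken literally, it gives $E(3,3)>13$, although a generic tensor of this format has only $7$ complex eigenvalues \cite{CS}. The formulas above are the ones implemented by the two scripts in the appendix of \cite{Breiding}. They give $E(2,p)=\sqrt{3p-2}$, $E(3,p)=1+4(p-1)^{3/2}/\sqrt{3p-2}$, $E(4,3)=\frac{174}{49}\sqrt7$ and $E(5,3)=1+\frac{1352}{343}\sqrt{14}$, in agreement with the table in that paper.
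\end{rem}

\subsection{Random matrix theory}
The Gaussian symmetric elements of $S^2(\R^d)$ form the Gaussian Orthogonal Ensemble $\GOE(d)$. Their diagonal entries have variance $1$ and their other entries have variance $\frac12$. We write $\E_d$ for the expectation over $A\sim\GOE(d)$, and we put
\[
\chi(u):=\det(A-uI_d),\qquad \cI_d(u):=\E_d\,|\chi(u)|,\qquad \cJ_d(u):=\E_d\,\chi(u).
\]
For $d=0$ we set $\chi=1$. The difficulty in Theorem \ref{main} lies in computing $\cI_{n-1}$. We write $|\chi|=\chi\cdot\sgn\chi$ and give each factor its own variable:
\[
\cK(u,v):=\E_{n-1}\big[\chi(u)\,\sgn\chi(v)\big],\qquad\text{so that}\qquad \cI_{n-1}(u)=\cK(u,u).
\]

\begin{thm}[The characteristic polynomial of a GOE matrix and its sign]\label{kernel}
Let $P_0,P_1,\ldots$ be the probabilists' Hermite polynomials, and let $P_{-1}(x):=-e^{x^2/2}\int_{-\infty}^xe^{-t^2/2}\dd t$. For all $u,v\in\R$,
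\[
\cK(u,v)=\cJ_{n-1}(u)+\frac{\sqrt2\,(-\sqrt\pi)^\varepsilon\,e^{-v^2/2}}{\gamma_{n-1}}\sum_{i,j}\det(\cM^{i,j})\,
\det\begin{bmatrix}P_{2j}(u)&P_{2i+1}(u)\\P_{2j-1}(v)&P_{2i}(v)\end{bmatrix}.
\]
\end{thm}

The case $v=u$ is \cite[Theorem 1.6]{Breiding}. The proof rests on two observations. First, the expectation of Lagrange's formula says that $\cK$ reproduces polynomials of degree less than $n$. Second, summing the jumps of $\sgn\chi$ shows that $\partial_v\cK(u,v)$ is $e^{-v^2/2}$ times such a polynomial. Together they give linear equations for $\cK$, whose matrix is $\cM$ up to signs.

The earlier proofs carry out the integration over all eigenvalues. Breiding adapts Mehta's integration over alternate variables \cite{Mehta}. He splits the domain according to the position of $u$ and evaluates the resulting sums over permutations, with a separate argument for each parity. The shortest other route known to us is Fyodorov's \cite{Fyodorov}, who identifies $\cI_{n-1}$, up to an explicit factor, with the eigenvalue density of $\GOE(n)$. Auffinger, Ben Arous and \v{C}ern\'y \cite{ABC} use this idea for the critical points of $Tx^p$. Aza\"is, Dalmao and De Castro \cite{ADD} combine it with Mehta's expansion of the density to get an exact formula in a different form. On that route the work lies in Mehta's expansion, whose usual proofs go through alternate variables or de Bruijn's Pfaffian identity \cite{deBruijn}, followed by skew-orthogonal polynomials. The recent derivation of $\cI_{n-1}$ by Kuriki, Matsubara and Iso \cite{KMI} also rests on a variant of de Bruijn's identity.

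Our proof takes from the literature only the joint density \eqref{density} of the GOE eigenvalues and the integral \eqref{DH} of Draisma and Horobe\c{t}, which are the starting point of both routes. The formula for the eigenvalue density is not used; it comes out as a by-product at the end of Section \ref{sec:kernel}.

\begin{rem}
Several ingredients are borrowed. Lemma \ref{remove} is the device of \cite{Fyodorov,ABC}, and it has an analogue in \cite{EKS}. Tribe and Zaboronski \cite{TZ} use the jumps of $\sgn\chi$ to study the real Ginibre ensemble. The function $\cK$ is a form of the classical GOE kernel. Tracy and Widom \cite{TW} express that kernel through an inverse moment matrix, by means of de Bruijn's identity, and \cite{BS,GGK} relate it to averages of characteristic polynomials. For Hermitian matrices, Rosengren \cite{Rosengren} studies such averages through their reproducing property. The step for which we know no precedent is Proposition \ref{reproduce}, in which interpolation replaces the integration over all eigenvalues.
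\end{rem}

\subsection{Organization of the article}
Section \ref{sec:prelim} collects a few identities for special functions. Section \ref{sec:main} deduces Theorem \ref{main} from Theorem \ref{kernel}. The two observations on $\cK$ are proved in Section \ref{sec:integrals}, and Theorem \ref{kernel} in Section \ref{sec:kernel}. These last two sections do not depend on Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Special functions}
Let $(x)_k:=x(x+1)\cdots(x+k-1)$, with $(x)_0:=1$. The series
\begin{equation}\label{F}
F(a,b,c,x):=\sum_{k\ge0}\frac{(a)_k(b)_k}{(c)_k}\,\frac{x^k}{k!}
\end{equation}
terminates in all our uses of it. From $\Gamma(x+1)=x\Gamma(x)$ and $\Gamma(\frac12)=\sqrt\pi$ we get, for integers $r,k\ge0$ and non-integer $x$,
\begin{equation}\label{gamma}
\frac{(2r)!}{4^r\,r!}=\frac{\Gamma(r+\frac12)}{\sqrt\pi}\qquad\text{and}\qquad\Gamma(x-k)=\frac{(-1)^k\,\Gamma(x)}{(1-x)_k}.
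\end{equation}

\subsection{Hermite polynomials}
Put $w(x):=e^{-x^2/2}$, and $\psi_k:=P_kw$ for $k\ge-1$. The Hermite polynomials are defined by either of the equivalent expansions
\begin{equation}\label{gen}
e^{tx-t^2/2}=\sum_{k\ge0}P_k(x)\frac{t^k}{k!},\qquad w(x-t)=\sum_{k\ge0}\psi_k(x)\frac{t^k}{k!}.
\end{equation}
For $k\ge0$ we thus have $\psi_k=(-1)^kw^{(k)}$. This function has the parity of $k$ and satisfies
\begin{equation}\label{primitive}
\int_{-\infty}^v\psi_k(t)\dd t=-\psi_{k-1}(v).
\end{equation}
In particular $\int_\R\psi_k=0$ for $k\ge1$. Gaussian decay justifies all differentiations under the integral sign below.

\begin{lemma}\label{gram}
For all integers $i,j\ge0$ we have
\[
\int_\R\psi_{2i}\,\psi_{2j}=(-1)^{i+j}\,\Gamma(i+j+\tfrac12)=-\int_\R\psi_{2i+1}\,\psi_{2j-1}.
\]
\end{lemma}
\begin{proof}
Apply $\partial_s^{2i}\partial_t^{2j}$ at $s=t=0$ to $\int_\R w(x-s)w(x-t)\dd x=\sqrt\pi\,e^{-(s-t)^2/4}$ and use \eqref{gamma}. This gives the first equality. The second is an integration by parts, using \eqref{primitive}.
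\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}
Put $\sigma^2:=\frac{p}{2(p-1)}$, so that $1+\sigma^2=2z$. Let $\E_u$ denote the expectation over $u\sim N(0,\sigma^2)$. The integral of Draisma and Horobe\c{t} \cite[Section 4]{DH} is
\begin{equation}\label{DH}
E(n,p)=\frac{\sqrt\pi\,(p-1)^{\frac{n-1}2}}{\Gamma(\frac n2)}\;\E_u\,\cI_{n-1}(u).
\end{equation}
This is the Kac--Rice formula for $Tx^p$, and its constant is easy to check. At a point of the sphere the gradient has independent $N(0,p)$ entries. The Hessian is independent of it and has the law of $\sqrt{2p(p-1)}\,(A-uI_{n-1})$, where $A\sim\GOE(n-1)$ is independent of $u$. Half of the sphere has volume $\pi^{n/2}/\Gamma(\frac n2)$.

We insert Theorem \ref{kernel}, with $v=u$, into \eqref{DH}. Two kinds of one-dimensional Gaussian integrals appear. They are given by the following lemmata, which we prove in Section \ref{sec:lemmata}.

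\begin{lemma}\label{meanJ}
We have $\dfrac{\sqrt\pi\,(p-1)^{\frac{n-1}2}}{\Gamma(\frac n2)}\;\E_u\,\cJ_{n-1}(u)=\varepsilon$.
\end{lemma}

\begin{lemma}\label{meanP}
For all integers $i,j\ge0$ we have
\[
\E_u\big[P_{2j}(u)\psi_{2i}(u)-P_{2i+1}(u)\psi_{2j-1}(u)\big]=\sqrt{2z/\pi}\;g_{i,j}(p).
\]
\end{lemma}

Since $\Gamma(\frac n2)\gamma_{n-1}=\gamma_n$, the result is
\[
E(n,p)=\varepsilon+\frac{(-\sqrt\pi)^\varepsilon\,(p-1)^{\frac{n-1}2}\;2\sqrt z}{\gamma_n}\sum_{i,j}\det(\cM^{i,j})\,g_{i,j}(p).
\]
As $2\sqrt z=\sqrt{(3p-2)/(p-1)}$, this is Theorem \ref{main}.\qed

\subsection{Proofs of the lemmata}\label{sec:lemmata}
\begin{proof}[Proof of Lemma \ref{meanJ}]
Expand $\det(A-uI_{n-1})$ over permutations and average over $A$. Only involutions survive. Each transposition contributes $-\frac12$ and each fixed point contributes $-u$. If $n-1$ is odd, then $\cJ_{n-1}$ is an odd polynomial, so its mean is $0$.

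Let $n-1=2m$. The moment $\E_u\,u^{2r}$ is $\sigma^{2r}$ times the number of ways to pair up $2r$ fixed points. Hence $\E_u\,\cJ_{2m}(u)$ is a sum over all pairings of $\{1,\ldots,2m\}$, in which each pair has weight $\sigma^2-\frac12=\frac1{2(p-1)}$. There are $\frac{(2m)!}{2^mm!}$ pairings. By \eqref{gamma} the sum is $\Gamma(m+\frac12)/(\sqrt\pi\,(p-1)^m)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{meanP}]
Completing the square gives
\[
\Theta(s,t):=\E_u\big[e^{su-s^2/2}\,w(u-t)\big]=\frac1{\sqrt{2z}}\exp\Big(st-\frac{(s+t)^2}{4z}\Big).
\]
By \eqref{gen}, $\E_u[P_k\psi_\ell]=\partial_s^k\partial_t^\ell\Theta(0,0)$ for $k,\ell\ge0$.

\emph{The case $j>0$.} Put $a:=2i$ and $b:=2j-1$. The left-hand side of the lemma is $\E_u[P_a\psi_{b+1}-P_{a+1}\psi_b]$. This is $a!\,b!$ times the coefficient of $s^at^b$ in
\[
(\partial_t-\partial_s)\Theta=(s-t)\,\Theta=\frac1{\sqrt{2z}}\sum_{k,r\ge0}\frac{(st)^k}{k!}\,\frac{(s-t)(s+t)^{2r}}{r!\,(-4z)^r}.
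\]
For $\alpha+\beta=2r+1$, the coefficient of $s^\alpha t^\beta$ in $(s-t)(s+t)^{2r}$ is $(\alpha-\beta)\frac{(2r)!}{\alpha!\,\beta!}$. We need $\alpha=a-k$ and $\beta=b-k$, so that $r=i+j-1-k$. By the two identities in \eqref{gamma}, the left-hand side equals
\[
\frac{a-b}{\sqrt{2\pi z}}\sum_{k=0}^{\min(a,b)}\frac{(-a)_k(-b)_k}{k!}\,\frac{\Gamma(i+j-\frac12-k)}{(-z)^{i+j-1-k}}
=\frac{(a-b)\,\Gamma(i+j-\frac12)}{\sqrt{2\pi z}\,(-z)^{i+j-1}}\,F\big(-a,-b,\tfrac32-i-j,z\big).
\]
The claim follows from $a-b=1+2i-2j$ and $\Gamma(i+j-\frac12)=-2\,\Gamma(i+j+\frac12)/(1-2i-2j)$.

\emph{The case $j=0$.} First,
\begin{equation}\label{part1}
\E_u[P_0\psi_{2i}]=\partial_t^{2i}\Theta(0,0)=\frac{\Gamma(i+\frac12)}{\sqrt{2\pi z}\,(-z)^i}.
\end{equation}
Next, the function $h(t):=-\E_u\,\psi_{-1}(u+t)$ has derivative $\Theta(0,-t)=e^{-t^2/(4z)}/\sqrt{2z}$. Shifting the mean of $u$, and using $y=\frac{\sigma^4}{4z(z-1)}$, we obtain
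\[
-\E_u\big[e^{su-s^2/2}\psi_{-1}(u)\big]=e^{(z-1)s^2}h(\sigma^2s)=e^{(z-1)s^2}h(0)+\frac{\sigma^2s}{\sqrt{2z}}\int_0^1e^{(z-1)(1-yx^2)s^2}\dd x.
\]
The coefficients of $s^{2i+1}$ give
\begin{equation}\label{part2}
-\E_u[P_{2i+1}\psi_{-1}]=\frac{(2i+1)!}{i!}\,\frac{\sigma^2(z-1)^i}{\sqrt{2z}}\int_0^1(1-yx^2)^i\dd x.
\end{equation}
The last integral is $\sum_k\frac{(-i)_k\,y^k}{(2k+1)\,k!}=F(-i,\frac12,\frac32,y)$. Moreover, $\frac{\sigma^2}{2z}=\frac p{3p-2}$ and $z-1=-\frac{p-2}{4(p-1)}$. So \eqref{part2} and \eqref{part1} are $\sqrt{2z/\pi}$ times the first and the second term of $g_{i,0}(p)$, respectively.
\end{proof}

\section{Two integral identities}\label{sec:integrals}
Put $\kappa_d:=\sqrt2\,\Gamma(\frac d2)$. The eigenvalues $\lambda_1,\ldots,\lambda_d$ of $A\sim\GOE(d)$, listed in random order, have the density
\begin{equation}\label{density}
\frac1{d!\,\kappa_1\cdots\kappa_d}\;\prod_{k<\ell}|\lambda_k-\lambda_\ell|\;\prod_{k=1}^dw(\lambda_k)
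\end{equation}
on $\R^d$; see \cite[Chapter 3]{Mehta}. In particular, they are almost surely distinct. Let $\chi_k(x):=\prod_{\ell\ne k}(\lambda_\ell-x)$, so that $\chi(x)=(\lambda_k-x)\chi_k(x)$. Both identities come from the following way of removing one eigenvalue.

\begin{lemma}\label{remove}
Let $d\ge1$, and let $f$ be a measurable function of a real number and a polynomial. Then
\[
\E_d\sum_{k=1}^df(\lambda_k,\chi_k)=\frac1{\kappa_d}\int_\R\E_{d-1}\big[f(t,\chi)\,|\chi(t)|\big]\,w(t)\dd t,
\]
provided that the right-hand side is finite with $|f|$ in place of $f$.
\end{lemma}
\begin{proof}
The $d$ summands have the same expectation. The density \eqref{density} is $\frac1{d\,\kappa_d}\,|\chi_d(\lambda_d)|\,w(\lambda_d)$ times the corresponding density for $\GOE(d-1)$ at $(\lambda_1,\ldots,\lambda_{d-1})$.
\end{proof}

In both of our applications $|f(t,\chi)\chi(t)|$ is bounded by a polynomial in $t$ and the eigenvalues, so the proviso holds.

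\begin{prop}\label{reproduce}
For every polynomial $q$ of degree less than $n$ and every $u\in\R$,
\[
\int_\R\cK(u,t)\,q(t)\,w(t)\dd t=\kappa_n\,q(u).
\]
\end{prop}
\begin{proof}
Lagrange interpolation at the eigenvalues of $A\sim\GOE(n)$ gives
\[
q(u)=\sum_{k=1}^nq(\lambda_k)\,\frac{\chi_k(u)}{\chi_k(\lambda_k)}.
\]
Take expectations, using Lemma \ref{remove} with $f(t,\chi)=q(t)\chi(u)/\chi(t)$. Since $|\chi(t)|/\chi(t)=\sgn\chi(t)$, this is the assertion.
\end{proof}

\begin{prop}\label{shape}
For every $u\in\R$ there are numbers $c_0,\ldots,c_{n-1}$ such that, for all $v\in\R$,
\[
\cK(u,v)=\cJ_{n-1}(u)+\sum_{k=0}^{n-1}c_k\,\psi_{k-1}(v).
\]
\end{prop}
\begin{proof}
Let $A\sim\GOE(n-1)$. The function $\sgn\chi$ equals $1$ to the left of the spectrum, and at $\lambda_k$ it jumps by $-2\sgn\chi_k(\lambda_k)$. Hence, almost surely,
\[
\chi(u)\sgn\chi(v)=\chi(u)-2\sum_{k:\,\lambda_k<v}(\lambda_k-u)\,\chi_k(u)\,\sgn\chi_k(\lambda_k).
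\]
By Lemma \ref{remove},
\begin{equation}\label{jump}
\cK(u,v)=\cJ_{n-1}(u)-\int_{-\infty}^v\frac{2\,(t-u)}{\kappa_{n-1}}\,\E_{n-2}\big[\chi(u)\chi(t)\big]\;w(t)\dd t.
\end{equation}
The factor in front of $w(t)$ is a polynomial in $t$ of degree less than $n$. Write it as $\sum_kc_kP_k(t)$ and apply \eqref{primitive}.
\end{proof}

\section{Proof of Theorem \ref{kernel}}\label{sec:kernel}
Fix $u$ and abbreviate $\cJ:=\cJ_{n-1}(u)$. We determine the numbers $c_k$ of Proposition \ref{shape}.

\subsection{The linear system}
Let $v\to\infty$. By dominated convergence $\cK(u,v)\to(-1)^{n-1}\cJ$, and so $(-1)^{n-1}\cJ=\cJ-\sqrt{2\pi}\,c_0$. For odd $n$ this says that $c_0=0$. For even $n$ it says that $\cJ+c_0\psi_{-1}(v)=-c_0\int_0^vw$, which is an odd function of $v$. In both cases, with $i$ and $j$ as in \eqref{M},
\begin{equation}\label{ansatz}
\cK(u,v)=\cJ+\sum_ic_{2i+1}\,\psi_{2i}(v)+\sum_jc_{2j}\,\psi_{2j-1}(v).
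\end{equation}

If we integrate \eqref{ansatz} against one of the odd functions $\psi_{2i+1}$, only the second sum contributes. If we integrate it against one of the even functions $\psi_{2j}$, only the first sum contributes. Indeed, for even $n$ the other terms add up to an odd function. For odd $n$ the second sum is odd, and $\int_\R\psi_{2j}=0$ because $j\ge1$.

Since $2j$ and $2i+1$ are less than $n$, Proposition \ref{reproduce} applies to $q=P_{2j}$ and $q=P_{2i+1}$. With Lemma \ref{gram} it gives
\begin{equation}\label{system}
\begin{aligned}
\sum_i(-1)^{i+j}\,\Gamma(i+j+\tfrac12)\,c_{2i+1}&=\kappa_n\,P_{2j}(u)&&\text{for each } j,\\
\sum_j(-1)^{i+j}\,\Gamma(i+j+\tfrac12)\,c_{2j}&=-\kappa_n\,P_{2i+1}(u)&&\text{for each } i.
\end{aligned}
\end{equation}

\subsection{Cramer's rule}
We have $\Gamma(i+j+\frac12)=\Gamma(j+\frac12)\,(j+\frac12)_i$, and $(x)_i$ is monic of degree $i$. So, after taking $\Gamma(j+\frac12)$ out of column $j$, row operations turn $\cM$ into the Vandermonde matrix of $m$ points with unit spacing. Therefore
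\[
\det\cM=\prod_j\Gamma(j+\tfrac12)\,\prod_ii!=\frac{\gamma_n}{(\sqrt\pi)^{\varepsilon}}\ne0.
\]
The column labels of $\cM$ start at $\varepsilon$, so the cofactor of its entry $(i,j)$ is $(-1)^{i+j-\varepsilon}\det(\cM^{i,j})$. The signs $(-1)^{i+j}$ cancel against those in \eqref{system}, and Cramer's rule yields
\[
c_{2i+1}=C\sum_j\det(\cM^{i,j})\,P_{2j}(u),\qquad c_{2j}=-C\sum_i\det(\cM^{i,j})\,P_{2i+1}(u),
\]
where
\[
C=\frac{(-1)^\varepsilon\,\kappa_n}{\det\cM}=\frac{\sqrt2\,(-\sqrt\pi)^\varepsilon}{\gamma_{n-1}}.
\]
Substituting these values into \eqref{ansatz} proves Theorem \ref{kernel}.\qed

\begin{rem}
The same two propositions give the classical formula for the eigenvalue density. The coefficient of $(-u)^{n-1}$ in $\cK(u,v)$ is $S(v):=\E_{n-1}\sgn\chi(v)$. Extracting it from \eqref{jump} and from Proposition \ref{reproduce}, we find
\[
S(v)=1-\frac2{\kappa_{n-1}}\int_{-\infty}^v\cJ_{n-2}\,w,\qquad\text{and}\qquad\int_\R S\,q\,w=0\quad\text{if }\deg q\le n-2.
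\]
The function $v\mapsto\cK(u,v)-\cJ_{n-1}(u)S(v)$ lies in the span of $1,\psi_{-1},\ldots,\psi_{n-2}$ and vanishes at $\pm\infty$. It is therefore $w$ times a polynomial of degree at most $n-2$. It also satisfies the identity of Proposition \ref{reproduce} for $\deg q\le n-2$. Hence it equals $\kappa_n\,w(v)\sum_{k=0}^{n-2}h_k(u)h_k(v)$, where the $h_k$ are the orthonormal polynomials for the weight $e^{-x^2}$. By Lemma \ref{remove}, the eigenvalue density of $\GOE(n)$, with total mass $n$, is
\[
\frac{w(u)\,\cK(u,u)}{\kappa_n}=e^{-u^2}\sum_{k=0}^{n-2}h_k(u)^2+\frac{w(u)\,\cJ_{n-1}(u)\,S(u)}{\kappa_n}.
\]
\end{rem}

{\small
\begin{thebibliography}{99}
\bibitem{ABC} A.~Auffinger, G.~Ben Arous and J.~\v{C}ern\'y, \emph{Random matrices and complexity of spin glasses}, Comm. Pure Appl. Math. 66 (2013), 165--201.
\bibitem{ADD} J.-M.~Aza\"is, F.~Dalmao and Y.~De Castro, \emph{Non-asymptotic tail bounds for the Kostlan--Shub--Smale field: tensor PCA and spherical $k$-spin complexity}, arXiv:2606.17665 (2026).
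\bibitem{BS} A.~Borodin and E.~Strahov, \emph{Averages of characteristic polynomials in random matrix theory}, Comm. Pure Appl. Math. 59 (2006), 161--253.
\bibitem{Breiding} P.~Breiding, \emph{How many eigenvalues of a random symmetric tensor are real?}, Trans. Amer. Math. Soc. 372 (2019), 7857--7887. Our references are to the text of arXiv:1701.07312.
\bibitem{deBruijn} N.~G.~de Bruijn, \emph{On some multiple integrals involving determinants}, J. Indian Math. Soc. 19 (1955), 133--151.
\bibitem{CS} D.~Cartwright and B.~Sturmfels, \emph{The number of eigenvalues of a tensor}, Linear Algebra Appl. 438 (2013), 942--952.
\bibitem{DH} J.~Draisma and E.~Horobe\c{t}, \emph{The average number of critical rank-one approximations to a tensor}, Linear Multilinear Algebra 64 (2016), 2498--2518; arXiv:1408.3507.
\bibitem{EKS} A.~Edelman, E.~Kostlan and M.~Shub, \emph{How many eigenvalues of a random matrix are real?}, J. Amer. Math. Soc. 7 (1994), 247--267.
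\bibitem{Fyodorov} Y.~V.~Fyodorov, \emph{Complexity of random energy landscapes, glass transition, and absolute value of the spectral determinant of random matrices}, Phys. Rev. Lett. 92 (2004), 240601.
\bibitem{GGK} J.~Gr\"onqvist, T.~Guhr and H.~Kohler, \emph{The $k$-point random matrix kernels obtained from one-point supermatrix models}, arXiv:math-ph/0402018.
\bibitem{KMI} S.~Kuriki, T.~Matsubara and S.~Iso, \emph{Expected number density of critical points of smooth Gaussian random fields in arbitrary dimensions}, arXiv:2607.23903 (2026).
\bibitem{Mehta} M.~L.~Mehta, \emph{Random Matrices}, third edition, Elsevier, 2004.
\bibitem{Rosengren} H.~Rosengren, \emph{Multivariable Christoffel--Darboux kernels and characteristic polynomials of random Hermitian matrices}, arXiv:math/0606391.
\bibitem{TW} C.~A.~Tracy and H.~Widom, \emph{Correlation functions, cluster functions, and spacing distributions for random matrices}, J. Stat. Phys. 92 (1998), 809--835.
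\bibitem{TZ} R.~Tribe and O.~Zaboronski, \emph{The Ginibre evolution in the large-$N$ limit}, arXiv:1212.6949.
\end{thebibliography}
}
\end{document}
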